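\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.4in]{geometry}
\usepackage{hyperref}
\swapnumbers

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\Cof}{\operatorname{Cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ul}{\underline}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Et}{\widetilde{E}}
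\newcommand{\tqed}{\hfill$\triangleleft$}

\begin{document}

\title{Differentials on norms in homotopy limit spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Leibniz rule for equivariant norms, valid in every bidegree of a homotopy limit spectral sequence. We use it to find the exact range in which Balderrama's operation $a^tP$ commutes with differentials, and we compute the error term on the first page where it fails to. We also determine by how much norms raise filtration when Euler classes vanish on the $0$-line. The proof of the Leibniz rule answers a question of Carrick on filtered $G$-commutative rings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite group $G$ and a subgroup $K$. Write $T=G/K$, let $\rho=1+\rb$ be the real permutation representation on $T$, and let $a\colon S^0\to S^{\rb}$ be the Euler class. The homotopy groups of a $G$-$\bbE_\infty$ ring carry multiplicative norms $P\colon\pi^K_\alpha\to\pi^G_{\Ind\alpha}$ for $\alpha\in RO(K)$ \cite{HHR16}. When the ring is the limit of a diagram $R$ of $G$-$\bbE_\infty$ rings indexed on a category $\calJ$, one would like to compute these norms in the homotopy limit spectral sequence (HLSS)
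\begin{equation}\label{eq:hlss}
{}^KE_2^{s+\alpha,t+\alpha}=H^{t-s}(\calJ;\pi^K_{t+\alpha}R)\Rightarrow\pi^K_{s+\alpha}\lim R .
\end{equation}

The basic result is due to Balderrama \cite[Theorem 1.0.1]{Bal}. For $t\geq1$ the map $a^tP$ is additive, so it induces
\[
Q=a^tP\colon{}^KE_2^{s+\alpha,t+\alpha}\to{}^GE_2^{s+\Ind\alpha,\,t+\Ind\alpha}
\]
for every $s\leq t$. He proves that $d_rQ=Qd_r$ if $s\geq0$, gives a corrected formula for $s=t=0$, and shows that $Q$ detects $P$ when $s=0$. This leaves two questions. First, the hypothesis $s\geq0$ says that a class in filtration $f$ must be multiplied by at least $f$ copies of $a$. What happens with fewer? Second, $Q$ is zero whenever $a^t$ vanishes in the rings $R(j)$. What detects the norm then? For the slice and homotopy fixed point spectral sequences, the second question is treated in \cite[Section I.5]{Ull}, \cite[Section 4]{HHR17} and \cite[Section 3]{MSZ}, where norms multiply filtration by $|T|$.

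This paper answers both questions for all $G$, $K$ and $R$. To do so we let the filtration degree be a virtual representation. For $H\subset G$ and $\gamma\in RO(H)$, put $\tau_{\geq\gamma}=\Sigma^\gamma\tau_{\geq0}\Sigma^{-\gamma}$. The towers $\lim\tau_{\geq\gamma+\ast}R$ give spectral sequences
\[
{}^HE_2^{\alpha,\gamma}=\pi^H_\alpha\lim\Sigma^\gamma H\ul\pi_\gamma R\Rightarrow\pi_\alpha^H\lim R,\qquad d_r\colon E_r^{\alpha,\gamma}\to E_r^{\alpha-1,\gamma+r-1},
\]
and \eqref{eq:hlss} is the part where $\gamma-\alpha$ is an integer. The filtration $\tau_{\geq\gamma}$ is due to Piessevaux. It appears, together with its compatibility with norms, in work of Carrick \cite[Section 2.4]{Car}. That compatibility gives maps
\[
N\colon{}^KE_2^{\alpha,\gamma}\to{}^GE_2^{\Ind\alpha,\Ind\gamma},
\]
and our first theorem computes the differentials on their values.

A subset $U\subset T$ has a stabilizer $G_U$ and a norm $N^U$ with values in ${}^{G_U}E_2$. If $U\neq\emptyset$, write $\rho_U=1+\rb_U$ for its permutation representation. For any representation $V$, the Euler class $a_V\in E_2^{-V,-V}$ factors as $e_V\omega_V$, with $e_V\in E_2^{-V,0}$ and $\omega_V\in E_2^{0,-V}$. The class $\omega_V$ is canonically divisible by all powers of $e_V$ (Subsection \ref{ssec:euler}), so there are classes
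\[
q_V^{s,t}=e_V^s\omega_V^t\in E_2^{-sV,-tV}\qquad(s\in\bbZ,\ t\geq1).
\]
We omit the subscript when $V=\rb$.

\begin{theorem}[Section \ref{sec:leibniz}]\label{thm:leibniz}
Let $\alpha,\gamma\in RO(K)$. If $x\in{}^KE_2^{\alpha,\gamma}$ survives to $E_r$ and $d_r(x)=y$, then $N(x)$ survives to $E_r$, and
\[
d_r(N(x))=\sum_{[U]}\tr_{G_U}^G\left(q_{\rb_U}^{-1,r-1}\cdot N^U(y)\cdot N^{T-U}(x)\right),
\]
where the sum is over $G$-orbits of nonempty subsets $U\subset T$.\tqed
\end{theorem}

The term with $|U|=1$ is the one required of a genuine derivation in the sense of Hill \cite{Hil}. We in fact prove the formula for the Bockstein that records $d_r,\ldots,d_{2r-2}$ at once (Theorem \ref{thm:total}).

Balderrama's operation turns out to be $Q(x)=q^{s,t}N(x)$, so the first question becomes one about the classes $q^{s,t}$. Call a prime $p$ \emph{critical} if there are subgroups $H\lhd L\subset G$ with $[L:H]=p$ such that $L$ acts transitively on $T$ and $H$ does not.

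\begin{theorem}[Section \ref{sec:negative}]\label{thm:range}
Let $t\geq1$ and $s\leq t$. Suppose that $x\in{}^KE_2^{s+\alpha,t+\alpha}$ survives to $E_r$ and that $d_r(x)=y$. Localize the spectral sequences at a prime $p$.
\begin{enumerate}
\item If $s\geq0$, or $p$ is not critical, or $r\leq(p-1)t$, then $Q(x)$ survives to $E_r$ and $d_r(Q(x))=Q(y)$.
\item If $r=(p-1)t+1$, then $Q(x)$ survives to $E_r$ and
\[
d_r(Q(x))=Q(y)+\sum_{[\pi]}\tr_{G_\pi}^G\left(\theta_\pi^{s,t}\cdot q_{V_\pi}^{s,t}\right)\cdot N(x).
\]
The sum is over $G$-orbits of partitions $\pi$ of $T$ into $p$ parts of equal size. Here $G_\pi$ is the stabilizer of $\pi$, $V_\pi=\bigoplus_{U\in\pi}\rb_U$, and $\theta_\pi^{s,t}$ is pulled back from $\Sigma_p$, where it is the coboundary of the Euler class of $t$ copies of the reduced permutation representation (Subsection \ref{ssec:partitions}).
\item The range in (1) is exact. If $p$ is critical, then for all $s<0$ and $t\geq1$ there are $R$, $\alpha$, and a permanent cycle $x\in{}^KE_2^{s+\alpha,t+\alpha}$ with $d_{(p-1)t+1}(Q(x))\neq0$.\tqed
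\end{enumerate}
\end{theorem}

Integrally, then, $d_rQ=Qd_r$ holds in all stems for $r\leq(p-1)t$, where $p$ is the least critical prime.

\begin{example}
If $K$ is normal, the critical primes are those dividing the order of the abelianization of $G/K$. So if $G/K$ is perfect, $Q$ commutes with all differentials in all stems for $t\geq1$. For $\Sigma_{m-1}\subset\Sigma_m$, the case of the $m$th total power operation, the critical primes are the divisors of $m$. If $[G:K]=2$ and $s=-1$, then (2) reads
\[
d_{t+1}(Q(x))=Q(d_{t+1}(x))+\tr_K^G(x\overline x),
\]
where $\overline x$ is the conjugate of $x$ (Lemma \ref{lem:transfer}).\tqed
\end{example}

We turn to the second question. Assume that some $R(j)$ is nonzero. For $f\geq0$, let $\lambda(f)$ be the largest integer $\lambda$ such that $1\in\pi_0^G\lim R$ lifts to $\lim\tau_{\geq\lambda-f\rho}R$, and let $u_f\in E_2^{0,\lambda(f)-f\rho}$ be the class of such a lift. For a $G$-spectrum $A$, let $w(A)$ be the least number of orbits on $T$ of a subgroup $H$ with $\Phi^HA\neq0$.

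\begin{theorem}[Section \ref{sec:filtration}]\label{thm:filtration}
${}$
\begin{enumerate}
\item If $x\in{}^KE_2^{\alpha,f+\alpha}$ detects $\phi$, then $u_fN(x)\in{}^GE_2^{\Ind\alpha,\lambda(f)+\Ind\alpha}$ detects $P(\phi)$ modulo higher filtration. This is optimal: in some diagram of $R$-algebras, a class of filtration $f$ has a norm of filtration exactly $\lambda(f)$.
\item If $d_r(x)=y$, in any bidegree, then $eN(x)$ survives to $E_{\lambda(r-1)+1}$ and
\[
d_{\lambda(r-1)+1}(eN(x))=u_{r-1}N(y).
\]
\item We have $\lambda(f)\geq f$, with equality if and only if $a^f\neq0$ in some $R(j)$. In that case $u_fN=Q$.
\item There is a constant $c$ such that $w(\lim R)f-c\leq\lambda(f)\leq\min_jw(R(j))f$ for all $f$.\tqed
\end{enumerate}
\end{theorem}

\subsection{Applications}

Let $D\colon\mathrm{Ext}_{\mathrm{cl}}\to\mathrm{Ext}_{C_2}$ be the map between the $E_2$-pages of the classical and $C_2$-equivariant mod $2$ Adams spectral sequences induced by $\xi_i\mapsto\xi_i$. Balderrama computes the differentials on $a^fD(x)$ for $x$ in filtration $f$ \cite[Theorem 1.1.1]{Bal}. It turns out that the power of $a$ needed is bounded by the length of the differential, whatever the filtration.

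\begin{theorem}[Subsection \ref{ssec:c2}]\label{thm:c2}
Let $x\in\mathrm{Ext}_{\mathrm{cl}}$ have filtration $f\geq1$ and survive to $E_r$. If $k\geq\min(f,r)$, then $a^kD(x)$ survives to $E_r$ and
\[
d_r(a^kD(x))=a^{k+r-1}D(d_r(x)).
\]
If $k=r-1<f$, the same holds after adding $\theta^{k-f,k}N(x)$ to the right side. When $r=f$, this extra term is $\tr(x^2)$.\tqed
\end{theorem}

Next let $\calF$ be a nonempty family of subgroups and $A$ a $G$-$\bbE_\infty$ ring. The $\calF$-homotopy limit spectral sequence \cite{MNN} has $E_2$-page $H^\ast_G(E\calF;\ul\pi_\star A)$. Let $w$ be the least number of orbits on $T$ of a member of $\calF$.

\begin{theorem}[Subsection \ref{ssec:families}]\label{thm:families}
On this $E_2$-page there is a multiplicative operation $N'$ which takes filtration $f$ to filtration $wf$ and detects $P$, and a class $\overline a$ in filtration $w-1$ which detects $a$, both modulo higher filtration. If $d_r(x)=y$, then
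\[
d_{w(r-1)+1}(\overline a\,N'(x))=N'(y).
\]
\end{theorem}

The extreme cases $w=1$ and $w=|T|$ have the forms found in \cite{Bal} and \cite{MSZ} respectively.

Finally, the proof of Theorem \ref{thm:leibniz} applies to the $\bbZ$-filtered $G$-commutative rings of \cite{Car}, which include slice filtrations. Carrick asks whether the synthetic Leibniz rule for products \cite{CDvN} has an analogue for the norm to $C_2$ \cite[Section 2.5, Question (2)]{Car}. It does, and for every finite group.

\begin{theorem}[Subsection \ref{ssec:filtered}]\label{thm:filtered}
Let $A$ be a $G$-commutative monoid in filtered $G$-spectra, and let $\delta_n$ be the boundary map associated to $A/\tau^{2n}\to A/\tau^n$. For $x\in\pi^K_{\star,\ast}(A/\tau^n)$ we have
\[
\delta_n(N(x))=\tr_K^G\left(\delta_n(x)\cdot N^{T-\{K\}}(x)\right).
\]
\end{theorem}

The orientation class appearing in Carrick's formulation is absorbed here by the convention on degrees in Subsection \ref{ssec:towers}.

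\subsection{Organization}

Section \ref{sec:setup} constructs the spectral sequences, their norms, and the example used for all statements of optimality. Section \ref{sec:leibniz} proves the Leibniz rule. Section \ref{sec:negative} finds the first differential on $q^{s,t}$ and deduces Theorem \ref{thm:range}. Section \ref{sec:filtration}, which depends only on Section \ref{sec:setup}, proves Theorem \ref{thm:filtration}.

\section{Filtrations indexed by representations}\label{sec:setup}

\subsection{The spectral sequences}\label{ssec:towers}

We work in the categories $\mathrm{Fun}(\calJ,\Sp^H)$ for $H\subset G$, and regard $H$-spectra as constant diagrams. Write $X\geq\gamma$ if $\Sigma^{-\gamma}X$ is objectwise connective. By isotropy separation, this holds if and only if $\Phi^LX(j)$ is $(\dim\gamma^L)$-connective for all $L\subset H$ and all $j$. Put $\tau_{[\gamma,\gamma+n)}=\tau_{\geq\gamma}/\tau_{\geq\gamma+n}$ and $\tau_\gamma=\tau_{[\gamma,\gamma+1)}$, and define
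\[
{}^HM_n^{\alpha,\gamma}(R)=[S^\alpha,\tau_{[\gamma,\gamma+n)}R]^H,\qquad{}^HM_\infty^{\alpha,\gamma}(R)=[S^\alpha,\tau_{\geq\gamma}R]^H.
\]
Thus $M_1=E_2$. There are boundary maps
\[
\partial_n\colon M_n^{\alpha,\gamma}\to M_\infty^{\alpha-1,\gamma+n},\qquad\delta_n\colon M_n^{\alpha,\gamma}\to M_n^{\alpha-1,\gamma+n},
\]
the second being the reduction of the first. A class $x\in E_2$ survives to $E_{n+1}$ if and only if it lifts to $M_n$. For $y\in E_2$, the equation $d_{n+1}(x)=y$ means that the boundary of some such lift reduces to $y$. A class \emph{detects $\phi$ modulo higher filtration} if it has a lift to $M_\infty$ that maps to $\phi$. Since genuine fixed points commute with Postnikov truncation, we recover \eqref{eq:hlss} when $\gamma-\alpha\in\bbZ$.

Restriction commutes with truncation, so these groups have restrictions and transfers. The product on $R$ lifts uniquely to $\tau_{\geq\gamma}R\otimes\tau_{\geq\gamma'}R\to\tau_{\geq\gamma+\gamma'}R$. This gives products on each $M_n$ and makes the spectral sequences multiplicative \cite{Dug}. They receive a map from the spectral sequence of the sphere $\bbS$, viewed as a diagram on a point.

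A degree will always mean a virtual representation, and not just its isomorphism class. Degrees which differ by a rearrangement of summands are identified using the symmetry of the smash product. No signs then appear in formulas; for instance $d_r(xy)=d_r(x)y+xd_r(y)$.

\subsection{Norms}\label{ssec:norms}

A $K$-spectrum $X$ determines a $G$-equivariant family of spectra indexed by $T$. Let $N^UX\in\Sp^{G_U}$ be the indexed smash product of this family over $U\subset T$, so that $N=N^T$ is the Hill--Hopkins--Ravenel norm. We use the following facts from \cite{HHR16}. The functor $N^U$ is symmetric monoidal, preserves sifted colimits and connective objects, and takes $S^\gamma$ to a virtual representation sphere $S^{\gamma_U}$, with $1_U=\rho_U$ and $\gamma_T=\Ind\gamma$. There is a distributive law
\begin{equation}\label{eq:dist}
N(Z\oplus A)\simeq NA\oplus L_A(Z),\qquad L_A(Z)=\bigoplus_{[U],\,U\neq\emptyset}\Ind_{G_U}^G\left(N^UZ\otimes N^{T-U}A\right),
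\end{equation}
and similarly for each $N^U$. For $U\neq\emptyset$, the assembly map $S^1\otimes N^UZ\to N^U(S^1\otimes Z)$ is induced by the diagonal $S^1\to S^{\rho_U}$, so it is multiplication by $a_{\rb_U}$ \cite[Section 3.1]{Bal}.

In particular, if $Z\geq n\geq0$ and $U\neq\emptyset$, then $N^UZ\geq n$.

\begin{lemma}\label{lem:conn}
Let $n\geq0$, and let $g\colon A\to B$ be a map with $A\geq0$ and $\Fib(g)\geq n$.
\begin{enumerate}
\item $\Fib(N^Ug)\geq n$ for all $U\subset T$.
\item Let $g'\colon A'\to B'$ be another such map, and let $g\to g'$ be a map of arrows which is an equivalence on fibers. If $\Fib(A\to A')\geq n$, then the fiber of $\Fib(Ng)\to\Fib(Ng')$ is $\geq2n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F=\Fib(g)$. The bar construction gives $B\simeq|F^{\oplus\bullet}\oplus A|$, naturally in $g$. By \eqref{eq:dist}, $\Cof(Ng)$ is then the realization of a simplicial object with terms $L_A(F^{\oplus i})$. These terms are $\geq n$, and the term with $i=0$ vanishes. The skeletal filtration shows that $\Sigma^{-1}\Cof(Ng)\geq n$. The same argument applies to $N^U$, which proves (1).

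In the situation of (2), the fiber of $L_A(F^{\oplus i})\to L_{A'}(F^{\oplus i})$ is a sum of objects induced from $N^U(F^{\oplus i})\otimes\Fib(N^{T-U}A\to N^{T-U}A')$ with $U\neq\emptyset$. These are $\geq2n$ by (1), and vanish for $i=0$. We conclude as before.
\end{proof}

The $G$-$\bbE_\infty$ structure gives maps $N^UR\to R$. These lift uniquely to $N^U\tau_{\geq\gamma}R\to\tau_{\geq\gamma_U}R$. By Lemma \ref{lem:conn}(1), applied after desuspending by $\gamma$, they descend uniquely to $N^U\tau_{[\gamma,\gamma+n)}R\to\tau_{[\gamma_U,\gamma_U+n)}R$. We obtain multiplicative maps
\[
N^U\colon{}^KM_n^{\alpha,\gamma}\to{}^{G_U}M_n^{\alpha_U,\gamma_U}\qquad(1\leq n\leq\infty),
\]
compatible as $n$ varies. Hence if $x$ survives to $E_r$ then so does $N(x)$, and if $x$ detects $\phi$ then $N(x)$ detects $P(\phi)$ modulo higher filtration.

\subsection{Euler classes}\label{ssec:euler}

Let $V$ be a representation of $H$. As $\bbS\geq0$ and $\bbS\geq-V$, the elements $a_V$ and $1$ of $\pi_\star\bbS$ define classes
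\[
e_V\in M_\infty^{-V,0}(\bbS),\qquad\omega_V\in M_\infty^{0,-V}(\bbS).
\]
Multiplication by $e_V$ is the action of $a_V$ on the homotopy groups of each truncation. Multiplication by $\omega_V$ is induced by $\tau_{\geq\gamma}\to\tau_{\geq\gamma-V}$. The product $e_V\omega_V$ is the usual class $a_V$ on the $0$-line.

\begin{lemma}\label{lem:invert}
Let $1\leq n\leq t$. Then $\tau_{<n}S^{tV}$ restricts to zero on each subgroup $L$ with $V^L\neq0$, and $a_V$ acts invertibly on it.
\end{lemma}

\begin{proof}
If $V^L\neq0$, then $S^{tV}\geq t$ as an $L$-spectrum. The fiber $S(V)_+$ of $a_V$ is built from orbits $H/L$ with $V^L\neq0$.
\end{proof}

Since $M_n^{\alpha,-tV}(\bbS)=\pi_{\alpha+tV}\tau_{<n}S^{tV}$, we may define
\[
q_V^{s,t}=e_V^s\omega_V^t\in M_n^{-sV,-tV}(\bbS)\qquad(s\in\bbZ,\ 1\leq n\leq t).
\]
These classes restrict to zero on subgroups with $V^L\neq0$, and $q_0^{s,t}=1$. By uniqueness of division, $q_V^{s,t}q_V^{s',t'}=q_V^{s+s',t+t'}$ and $q_{V\oplus W}^{s,t}=q_V^{s,t}q_W^{s,t}$. The symmetry of $S^V\otimes S^V$ fixes $a_V^2$, so the corresponding unit of $\pi_0^H\bbS$ acts trivially on $\tau_{<n}S^{tV}$. Thus the order in which copies of $V$ are cancelled does not matter in a multiple of $q_V^{s,t}$.

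\begin{prop}\label{prop:Q}
If $t\geq1$ and $x\in{}^KE_2^{s+\alpha,t+\alpha}$, then $Q(x)=q^{s,t}N(x)$.
\end{prop}

\begin{proof}
Put $f=t-s\geq0$. The operation $q^{s,t}N$ is obtained by applying $\pi_0\lim$ to a map of diagrams of pointed spaces
\[
\Map^K(S^{s+\alpha},\tau_{t+\alpha}R(j))\to\Map^G(S^{s+\Ind\alpha},\tau_{t+\Ind\alpha}R(j)).
\]
Both sides are Eilenberg--MacLane spaces in degree $f$. The space of pointed maps between two such spaces is discrete, so the map of diagrams is determined by its effect on $\pi_f$. By the description of the assembly map, that effect is $z\mapsto e^fq^{s,t}N(z)=(e\omega)^tN(z)=a^tP(z)$.
\end{proof}

\subsection{A universal example}

The following is an equivariant form of the universal examples used in \cite{BK,Hac}.

\begin{prop}\label{prop:universal}
For each $f\geq0$ there is a diagram $R'$ of $R$-algebras indexed on $\calJ\times\Delta$, and a class $\iota\in{}^KM_\infty^{-f,0}(R')$, such that multiplication by $N(\iota)$ includes the $G$-equivariant spectral sequences of $R$ and their filtered abutments as direct summands of those of $R'$.
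\end{prop}

\begin{proof}
Let $Z$ be the simplicial $G$-set $(\Delta^f/\partial\Delta^f)^{\times T}$, and put $R'(j,[k])=F(Z_{k+},R(j))$. Cotensoring with a finite $G$-set commutes with each $\tau_{\geq\gamma}$. Hence
\[
\lim\tau_{\geq\gamma}R'\simeq F(|Z|_+,\lim\tau_{\geq\gamma}R).
\]
Let $\iota$ be the class of the $K$-equivariant projection $|Z|_+\to S^f$ onto the coordinate $K\in T$. Norms in a cotensor are formed by restricting along the diagonal $Z\to\Map_K(G,Z)$. So $N(\iota)$ is the class of the collapse map $|Z|_+\to(S^f)^{\wedge T}=S^{f\rho}$. Stably this map is $N$ applied to the split surjection $S^f_+\to S^f$, so it is itself split. Mapping out of it gives the required summands.
\end{proof}

\section{The Leibniz rule}\label{sec:leibniz}

\subsection{Norms and $k$-invariants}

Let $X\geq0$ and $Y\geq0$ be diagrams of $K$-spectra and $G$-spectra respectively, and let $\mu\colon NX\to Y$ be a map. Fix $n\geq1$, and write
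\[
X'=\tau_{<2n}X,\qquad X''=\tau_{<n}X,\qquad Y'=\tau_{<2n}Y,\qquad Y''=\tau_{<n}Y.
\]
There are cofiber sequences
\[
I\to X'\to X''\xrightarrow{k_X}\Sigma I,\qquad J\to Y'\to Y''\xrightarrow{k_Y}\Sigma J.
\]
By Lemma \ref{lem:conn}(1), $\mu$ induces compatible maps $\mu'\colon NX'\to Y'$ and $\mu''\colon NX''\to Y''$. By the same lemma, for $U\neq\emptyset$ both maps
\begin{equation}\label{eq:cover}
N^U\tau_{\geq n}X\otimes N^{T-U}X\to N^UI\otimes N^{T-U}X'\to N^UI\otimes N^{T-U}X''
\end{equation}
have fiber $\geq2n$. The restriction of $\mu$ to the first term lifts uniquely to $\tau_{\geq n}Y$. It therefore descends uniquely to a $G_U$-equivariant map
\[
\mu_U\colon N^UI\otimes N^{T-U}X''\to J.
\]

\begin{prop}\label{prop:k}
Suppose given, for one $U$ in each orbit of nonempty subsets, a map
\[
\nu_U\colon N^U(\Sigma I)\otimes N^{T-U}X''\to\Sigma J
\]
whose restriction along the assembly map is $\Sigma\mu_U$. Then for every $x\colon W\to X''$,
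\[
k_Y\circ\mu''\circ Nx=\sum_{[U]}\tr_{G_U}^G\left(\nu_U\circ(N^U(k_Xx)\otimes N^{T-U}x)\right).
\]
\end{prop}

\begin{proof}
Consider the following three objects of the arrow category:
\[
g_0=(I\to0)\oplus(X'=X'),\quad g_1=(X'\to X''),\quad g_2=(0\to\Sigma I)\oplus(X''=X'').
\]
There are maps $g_0\to g_1\to g_2$. On the first summands they are the fiber and cofiber squares of $g_1$, and on the second summands they are the evident maps. The composite $g_0\to g_2$ is the direct sum of the suspension square of $I$ with the map of identity arrows induced by $X'\to X''$. Indeed, its two off-diagonal components lie in contractible mapping spaces.

Apply $N$ and take cofibers. Using \eqref{eq:dist}, we get
\[
\Sigma L_{X'}(I)\xrightarrow{\xi}\Cof(Ng_1)\xrightarrow{\psi}L_{X''}(\Sigma I).
\]
By the previous paragraph, $\psi\xi$ is given on the summand $U$ by the assembly map tensored with $N^{T-U}X'\to N^{T-U}X''$. The maps $\nu_U$ combine to give $\nu\colon L_{X''}(\Sigma I)\to\Sigma J$, and the pair $(\mu',\mu'')$ induces $\chi\colon\Cof(Ng_1)\to\Sigma J$. We claim that $\chi=\nu\psi$.

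By Lemma \ref{lem:conn}(2), the fiber of $\Sigma^{-1}\xi$ is $\geq2n$. As $\tau_{\geq2n}J=0$, it suffices to show that $\chi\xi=\nu\psi\xi$. On the summand $U$, the desuspension of $\chi\xi$ is the unique lift to $J$ of
\[
N^UI\otimes N^{T-U}X'\to NX'\xrightarrow{\mu'}Y'.
\]
Precomposing with the first map of \eqref{eq:cover} identifies this lift with the restriction of $\mu_U$. By hypothesis, that restriction is also the desuspension of $\nu\psi\xi$ on this summand. This proves the claim.

It follows that $k_Y\mu''$ is the composite
\[
NX''\xrightarrow{N(k_X,1)}N(\Sigma I\oplus X'')\to L_{X''}(\Sigma I)\xrightarrow{\nu}\Sigma J.
\]
Identify induction with coinduction. Then the component of $N(k_Xx,x)$ in the summand $U$ is adjoint to $N^U(k_Xx)\otimes N^{T-U}x$, and its composite with $\nu$ is the stated transfer.
\end{proof}

\subsection{The proof of Theorem \ref{thm:leibniz}}

Theorem \ref{thm:leibniz} follows from the next result by taking $n=r-1$ and reducing to $E_2$.

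\begin{theorem}\label{thm:total}
For $1\leq n<\infty$ and $x\in{}^KM_n^{\alpha,\gamma}$, we have
\[
\delta_n(N(x))=\sum_{[U]}\tr_{G_U}^G\left(q_{\rb_U}^{-1,n}\cdot N^U(\delta_nx)\cdot N^{T-U}(x)\right)
\]
in ${}^GM_n^{\Ind\alpha-1,\Ind\gamma+n}$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{prop:k} to $X=\tau_{\geq0}\Sigma^{-\gamma}R$, $Y=\tau_{\geq0}\Sigma^{-\Ind\gamma}R$ and $W=S^{\alpha-\gamma}$. The norms and products of Section \ref{sec:setup} give a map
\[
N^UI\otimes N^{T-U}X''\to\tau_{[n\rho_U,n\rho_U+n)}\Sigma^{-\Ind\gamma}R.
\]
Its product with $\omega_{\rb_U}^n$ takes values in $J$, and equals $\mu_U$, as one sees after precomposing with \eqref{eq:cover}. By Lemma \ref{lem:invert}, the class $q_{\rb_U}^{-1,n}$ is defined in $M_n(\bbS)$. Multiplying by this class instead gives a map
\[
S^{\rb_U}\otimes N^UI\otimes N^{T-U}X''\to J
\]
whose restriction along $a_{\rb_U}$ is $\mu_U$. Take $\nu_U$ to be its suspension.
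\end{proof}

When $\alpha=\gamma$, the term $U=T$ of Theorem \ref{thm:leibniz} is $Q(y)$ by Proposition \ref{prop:Q}. The other terms are the correction found in \cite{Bal} for $s=t=0$.

\subsection{Filtered rings}\label{ssec:filtered}

We use the distributive $G$-symmetric monoidal structure on filtered $G$-spectra $\cdots\to X^{i+1}\to X^i\to\cdots$ constructed in \cite[Section 3]{Car}. The functor $\gr$ commutes with norms, and $N^U$ takes the sphere $\bbS(i)$ generated in filtration $i$ to $\bbS(|U|i)$.

\begin{proof}[Proof of Theorem \ref{thm:filtered}]
For a filtered object, let $X\geq n$ now mean that $\gr^iX=0$ for $i<n$. The corresponding cover is $(\tau_{\geq n}X)^i=X^{\max(i,n)}$. This condition is preserved by colimits, extensions, restriction and induction, and is additive under tensor products. Moreover $X\geq n$ implies $N^UX\geq|U|n$. The proofs of Lemma \ref{lem:conn} and Proposition \ref{prop:k} use only these properties, the law \eqref{eq:dist}, and the fact that norms preserve sifted colimits. So both results hold here.

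Given $x\in\pi_\alpha^K(A^i/A^{i+n})$, put
\[
X=\tau_{\geq0}(\bbS(-i)\otimes A),\qquad Y=\tau_{\geq0}(\bbS(-|T|i)\otimes A).
\]
Then $x$ is a map $S^\alpha\to X''$, the maps $k_X$ and $k_Y$ induce $\delta_n$, and $\mu''$ and $\mu_{\{K\}}$ induce the norm and product on $A/\tau^n$ that occur in the statement. (These operations are the only natural lifts of those on $A/\tau$. Indeed, classes mod $\tau^n$ are corepresented by suspensions of the dual of $\bbS/\tau^n$, and indexed products of such objects have $\gr^l=0$ for $0<l<n$.)

If $|U|\geq2$, then $N^UI\geq2n$. So $\mu_U=0$, and we may take $\nu_U=0$. If $|U|=1$, the assembly map is an equivalence and we take $\nu_U=\Sigma\mu_U$. Proposition \ref{prop:k} gives the formula.
\end{proof}

\section{Negative stems}\label{sec:negative}

In this section we compute the first differential on $q^{s,t}$ in the spectral sequence of $\bbS$. The resulting error term plays the same role for norms as the first unstable differential of \cite[Section 6]{MS} does for Picard spectra. Everything is localized at a prime $p$. Fix $t\geq1$ and $s\leq t$, and put
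\[
f=t-s,\qquad n=(p-1)t,\qquad B=S^{t\rb},\qquad E=S(\infty\rb)_+,\qquad\Et=S^{\infty\rb}.
\]
There is a cofiber sequence $E\to\bbS\to\Et\xrightarrow{\partial}\Sigma E$. We have $M_k^{-s\rb,-t\rb}(\bbS)=[S^{f\rb},\tau_{<k}B]$, and $q^{s,t}$ is the restriction to $S^{f\rb}$ of the unique extension $\Et\to\tau_0B$ of $a^t$.

Write $o(H)$ for the number of orbits of $H$ on $T$. Then $\Phi^HB=S^{t(o(H)-1)}$. Also $\Phi^HE$ is zero if $o(H)=1$, and is $\bbS$ otherwise.

\subsection{Idempotents}

Let $O^p(H)$ be the smallest normal subgroup of $H$ with quotient a $p$-group. Say that $H$ and $H'$ lie in the same \emph{block} if $O^p(H)$ and $O^p(H')$ are conjugate in $G$. By a theorem of Dress \cite{Dre}, each block determines an idempotent of $\pi_0^G\bbS_{(p)}$, whose degree on $\Phi^H$ is $1$ if $H$ lies in the block and $0$ otherwise.

Call a block \emph{transitive} if all of its members are transitive on $T$, \emph{intransitive} if none is, and \emph{mixed} otherwise. The idempotent of a transitive block annihilates $E$, and that of an intransitive block annihilates $\Et$. Let $\epsilon$ be the sum of the idempotents of the mixed blocks.

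\begin{lemma}\label{lem:mixed}
A mixed block exists if and only if $p$ is critical. If $H$ is an intransitive member of a mixed block, then $o(H)\geq p$, and in the case of equality the orbits of $H$ have equal size.
\end{lemma}

\begin{proof}
If $H\lhd L$ has index $p$, then $O^p(H)=O^p(L)$. So a mixed block exists if $p$ is critical.

Now let $H$ be an intransitive member of a mixed block, and put $H_0=O^p(H)$. There is a transitive subgroup $L$ with $O^p(L)=H_0$. Join $H_0$ to $L$ by a subnormal series with steps of index $p$. Some step passes from an intransitive group to a transitive one, so $p$ is critical.

Since $H_0\lhd L$, the orbits of $H_0$ have equal size, and their number is a power $p^k$. The $p$-group $H/H_0$ permutes them. Its orbits express $p^k$ as a sum of $o(H)\geq2$ powers of $p$, and the smallest of these powers must occur a multiple of $p$ times. Both remaining claims follow.
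\end{proof}

\subsection{The first differential}

By Lemma \ref{lem:mixed}, $\epsilon E\otimes B\geq n$. So the map $\epsilon E\otimes B\to B$ lifts uniquely to $\tau_{\geq n}B$. Let $b\colon\epsilon E\otimes B\to\tau_nB$ be the reduction of this lift, and define
\[
\Theta^{s,t}\colon S^{f\rb}\to\Et\xrightarrow{\epsilon\partial}\Sigma\epsilon E\xrightarrow{a^t}\Sigma\epsilon E\otimes B\xrightarrow{b}\Sigma\tau_nB.
\]

\begin{prop}\label{prop:dq}
${}$
\begin{enumerate}
\item If $s\geq0$ or $p$ is not critical, then $q^{s,t}$ is a permanent cycle.
\item In general, $q^{s,t}$ survives to $E_{n+1}$ and $d_{n+1}(q^{s,t})=\Theta^{s,t}$.
\item If $s<0$ and $p$ is critical, then $q^{s,t}$ does not survive to $E_{n+2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $s\geq0$, then $e^s\omega^t$ is defined in $M_\infty$. For general $s$, split the spectral sequence according to blocks. On a transitive block $a$ is an equivalence, so $q^{s,t}$ lifts to $M_\infty$. On an intransitive block $q^{s,t}=0$, since it factors through $\Et$. If $p$ is not critical, there are no other blocks.

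(2) It remains to treat $\epsilon q^{s,t}$. The composite $\epsilon E\xrightarrow{a^t}\epsilon E\otimes B\to\tau_{\geq n}B$ covers $a^t\colon\epsilon\bbS\to B$. We thus have a map of cofiber sequences
\[
(\epsilon E\to\epsilon\bbS\to\epsilon\Et)\longrightarrow(\tau_{\geq n}B\to B\to\tau_{<n}B).
\]
Its third component gives a lift of $\epsilon q^{s,t}$ to $M_n$, and the boundary of this lift reduces to $\Theta^{s,t}$.

(3) Suppose that $q^{s,t}$ lifts to $M_{n+1}$. As $\pi_0\tau_{\leq n}B=\pi_0\tau_0B$, the lift is an extension of $a^t\colon S^0\to\tau_{\leq n}B$ over $S^{f\rb}$, where $f\geq t+1$. Choose $H\lhd L$ as in the definition of a critical prime. Then $V=\rb^H$ is the reduced regular representation of $L/H=C_p$.

Restrict to $L$ and apply $\Phi^H\colon\Sp^L\to\Sp^{C_p}$, which preserves connectivity. The complex $S^{tV}$ has dimension $n$, so $S^{tV}\otimes H\ul\bbF_p$ has no homotopy above degree $n$. Hence the Hurewicz map $\Phi^HB=S^{tV}\to S^{tV}\otimes H\ul\bbF_p$ factors through $\Phi^H\tau_{\leq n}B$. We conclude that $a_V^t=z\,a_V^{t+1}$ in $\pi_\star^{C_p}H\ul\bbF_p$ for some
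\[
z\in\pi_V^{C_p}H\ul\bbF_p=\widetilde H^0(S^V/C_p;\bbF_p)=0.
\]
But $a_V^t$ generates $\widetilde H_0^{C_p}(S^{tV};\ul\bbF_p)$. This group is the cokernel of the transfer in $\ul\bbF_p$, which is $\bbF_p$. We have reached a contradiction.
\end{proof}

\subsection{Reduction to the symmetric group}\label{ssec:partitions}

First take $G=\Sigma_p$, acting on $p$ points. An intransitive normal subgroup of a transitive group of prime degree is trivial. So the only mixed block consists of the $p$-subgroups, and $\epsilon E\simeq E\Sigma_{p+}$. The map $b\circ a^t$ is the twisted Euler class of $t\rb$ in $H^n(\Sigma_p;\pi_nS^{t\rb})$. We write $\theta^{s,t}$ for $\Theta^{s,t}$ in this case.

Return to general $G$. A partition $\pi$ of $T$ into $p$ equal parts determines a homomorphism $G_\pi\to\Sigma_p$ and a splitting $\rb=\rb_\pi\oplus V_\pi$, where $\rb_\pi$ is the reduced permutation representation on the set of parts. Pullback along a homomorphism is symmetric monoidal and preserves connectivity, so it acts on the spectral sequences of spheres. Let $\theta_\pi^{s,t}$ be the pullback of $\theta^{s,t}$ to $G_\pi$.

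\begin{prop}\label{prop:partitions}
We have $\Theta^{s,t}=\sum_{[\pi]}\tr_{G_\pi}^G(\theta_\pi^{s,t}\cdot q_{V_\pi}^{s,t})$.
\end{prop}

\begin{proof}
Let $E_\pi$ be the pullback of $E\Sigma_{p+}$. It is a summand of $S(\infty\rb_\pi)_+$, and so comes with a map $i_\pi\colon E_\pi\to E$. For $H\subset G_\pi$ we have:
\begin{itemize}
\item $\Phi^HE_\pi$ is $\bbS$ if $H$ preserves each part of $\pi$, and is zero otherwise;
\item $\Phi^HS^{\infty V_\pi}$ is $\bbS$ if each $H$-orbit is a union of parts of $\pi$, and is zero otherwise.
\end{itemize}
The map $S(\infty\rb_\pi)_+\to E$ becomes an equivalence after tensoring with $S^{\infty V_\pi}$. Projecting to the summand $E_\pi$ thus defines
\[
j_\pi\colon E\to E\otimes S^{\infty V_\pi}\to E_\pi\otimes S^{\infty V_\pi}.
\]
Let $b_\pi\colon E_\pi\otimes S^{\infty V_\pi}\otimes B\to\tau_nB$ be the product of two maps: the map $E_\pi\otimes S^{t\rb_\pi}\to\tau_nS^{t\rb_\pi}$ pulled back from $\Sigma_p$, and the extension $S^{\infty V_\pi}\otimes S^{tV_\pi}\to\tau_0S^{tV_\pi}$ of the truncation map. Since $\Et=S^{\infty\rb_\pi}\otimes S^{\infty V_\pi}$, naturality of $\partial$ shows that $\theta_\pi^{s,t}q_{V_\pi}^{s,t}$ is the composite
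\[
S^{f\rb}\to\Et\xrightarrow{\partial}\Sigma E\xrightarrow{a^t}\Sigma E\otimes B\xrightarrow{b_\pi j_\pi}\Sigma\tau_nB.
\]
As $\partial$ vanishes on blocks that are not mixed, it suffices to prove
\begin{equation}\label{eq:b}
b=\sum_{[\pi]}\tr_{G_\pi}^G(b_\pi j_\pi)\colon\epsilon E\otimes B\to\tau_nB.
\end{equation}

We claim that the cofiber of
\[
i\colon\bigoplus_{[\pi]}\Ind_{G_\pi}^G\epsilon E_\pi\otimes B\to\epsilon E\otimes B
\]
is $\geq n+1$. Apply $\Phi^H$ for $H$ in a mixed block. If $o(H)=1$, both sides vanish. If $o(H)>p$, both sides are $(n+1)$-connective. By Lemma \ref{lem:mixed}, in the remaining case $H$ has $p$ orbits of equal size. Exactly one partition then has all of its parts preserved by $H$, so $\Phi^Hi$ is an equivalence. This proves the claim.

We may therefore check \eqref{eq:b} after restricting to each $G_{\pi'}$ and precomposing with $i_{\pi'}$. By the double coset formula, the right side becomes a sum, over $G_{\pi'}$-orbits of partitions $\pi$, of the transfers from $G_\pi\cap G_{\pi'}$ of $b_\pi j_\pi i_{\pi'}$. The map $j_\pi i_{\pi'}$ factors through $E_{\pi'}\otimes S^{\infty V_\pi}$. If this spectrum has nonzero geometric fixed points at some subgroup, then each part of $\pi'$ is a union of parts of $\pi$, and so $\pi=\pi'$. Only the term $b_{\pi'}j_{\pi'}i_{\pi'}$ remains. It equals $b\,i_{\pi'}$, since each is the reduction of the unique lift of $\epsilon E_{\pi'}\otimes B\to B$ to $\tau_{\geq n}B$.
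\end{proof}

\subsection{The proof of Theorem \ref{thm:range}}

\begin{proof}[Proof of Theorem \ref{thm:range}]
In cases (1) and (2), $q^{s,t}$ survives to $E_r$ by Proposition \ref{prop:dq}. Hence so does $Q(x)=q^{s,t}N(x)$, and
\[
d_r(Q(x))=d_r(q^{s,t})N(x)+q^{s,t}d_r(N(x)).
\]
Expand the last term using Theorem \ref{thm:leibniz}. If $\emptyset\neq U\neq T$, then $G_U$ is intransitive. So $q^{s,t}$ restricts to zero on $G_U$, and annihilates transfers from it. What is left is
\[
q^{s,t}q^{-1,r-1}N(y)=q^{s-1,t+r-1}N(y)=Q(y).
\]
Now (1) and (2) follow from Propositions \ref{prop:dq} and \ref{prop:partitions}.

For (3), apply Proposition \ref{prop:universal} to $\bbS$ with $f=t-s$, and take $x=\iota$ and $\alpha=-t$. Then $Q(x)$ is the image of $q^{s,t}$ under a split injection of spectral sequences. It supports a nonzero $d_{n+1}$ by Proposition \ref{prop:dq}.
\end{proof}

\subsection{The $C_2$-equivariant Adams spectral sequence}\label{ssec:c2}

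\begin{lemma}\label{lem:transfer}
For $p=2$, the class $\theta^{-1,t}$ is the transfer of $1$ from the trivial subgroup of $\Sigma_2$.
\end{lemma}

\begin{proof}
Here $\rb$ is the sign representation $\sigma$, and $n=t$. As $\Sigma_{2+}\otimes B\geq t$, there is a map of cofiber sequences
\[
(\Sigma_{2+}\otimes B\to B\to S^\sigma\otimes B)\longrightarrow(\tau_{\geq t}B\to B\to\tau_{<t}B).
\]
By Lemma \ref{lem:invert}, its third component is the unique extension of $a^t$. So it is the lift of $q^{-1,t}$ used in Proposition \ref{prop:dq}(2). The boundary map $S^\sigma\to S^1\otimes\Sigma_{2+}$ is the Pontryagin--Thom collapse, and hence $\theta^{-1,t}=\pm\tr(1)$. The sign does not matter, because $H^t(\Sigma_2;\pi_tB)$ is killed by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:c2}]
Take $R=(H\ul\bbF_2)^{\otimes\bullet+1}$, with $G=C_2$ and $K$ trivial. Balderrama shows that $aP=aD$ on the cobar complex \cite[Section 4]{Bal}. Write the internal degree of $x$ as $k+\alpha$. Then $x$ has $t=k$ and $s=k-f$, and
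\[
Q(x)=a^kD(x),\qquad Q(d_r(x))=a^{k+r-1}D(d_r(x)).
\]
Apply Theorem \ref{thm:range} with $p=2$. The last claim follows from Lemma \ref{lem:transfer} and Frobenius reciprocity, as $N(x)$ restricts to $x^2$.
\end{proof}

\section{The filtration of a norm}\label{sec:filtration}

\subsection{Longer differentials}

The next lemma adapts the argument used for the slice spectral sequence in \cite{Ull,HHR17}.

\begin{lemma}\label{lem:boundary}
If $x\in{}^KM_n^{\alpha,\gamma}$, then $\partial_n(eN(x))=\omega^nN(\partial_nx)$ in $M_\infty$.
\end{lemma}

\begin{proof}
The class $x$ amounts to a map of arrows $(S^{\alpha-1}\to0)\to(\tau_{\geq\gamma+n}R\to\tau_{\geq\gamma}R)$, which is $\partial_nx$ on sources and $x$ on cofibers. Applying $N$ and the structure maps of $R$ gives
\begin{align*}
(NS^{\alpha-1}\to0)&\to(\tau_{\geq\Ind\gamma+n\rho}R\to\tau_{\geq\Ind\gamma}R)\\
&\to(\tau_{\geq\Ind\gamma+n}R\to\tau_{\geq\Ind\gamma}R).
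\end{align*}
On sources this is $\omega^nN(\partial_nx)$. On cofibers it is the assembly map $\Sigma NS^{\alpha-1}\to NS^\alpha$ followed by $N(x)$, and that is $eN(x)$.
\end{proof}

\begin{prop}\label{prop:lift}
Let $l\geq n\geq0$, and let $u\in{}^GM_\infty^{0,l-n\rho}(R)$ be a lift of $1$.
\begin{enumerate}
\item If $x\in{}^KE_2^{\alpha,n+\alpha}$ detects $\phi$, then $uN(x)$ lies in filtration $l$ and detects $P(\phi)$ modulo higher filtration.
\item If $n\geq1$ and $d_{n+1}(x)=y$, in any bidegree, then $eN(x)$ survives to $E_{l+1}$ and $d_{l+1}(eN(x))=uN(y)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\widetilde x\in M_\infty$ lifts both $x$ and $\phi$, then $uN(\widetilde x)$ lifts both $uN(x)$ and $P(\phi)$.

(2) Since $\bbS\geq-n\rb$, the map $M_\infty^{0,-n\rb}(R)\to\pi_0^G\lim R$ is an isomorphism. Hence $u$ maps to $\omega^n$. Choose a lift $\widetilde x\in M_n^{\alpha,\gamma}$ of $x$ whose boundary reduces to $y$. By Lemma \ref{lem:boundary}, $\partial_n(eN(\widetilde x))$ is the image of $uN(\partial_n\widetilde x)$. Writing $\gamma'=\Ind\gamma$, we have
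\[
\tau_{[\gamma',\gamma'+l)}R\simeq\tau_{[\gamma',\gamma'+n)}R\times_{\Sigma\tau_{\geq\gamma'+n}R}\Sigma\tau_{\geq\gamma'+l}R.
\]
So $eN(\widetilde x)$ lifts to a class in $M_l$ with boundary $uN(\partial_n\widetilde x)$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:filtration}}

\begin{proof}[Proof of Theorem \ref{thm:filtration}]
We begin with the bounds, which also show that $\lambda(f)$ is well defined.

(3) The class $\omega^f$ is the unique lift of $1$ to $M_\infty^{0,f-f\rho}$. So $\lambda(f)\geq f$, with equality if and only if $\omega^f$ is nonzero in
\[
E_2^{0,-f\rb}=[S^{f\rb},H\ul\pi_{-f\rb}R].
\]
The cofiber of $S^0\to S^{f\rb}$ is $\geq1$, so multiplication by $e^f$ is injective on this group. It takes $\omega^f$ to $a^f\in\lim_j\pi^G_{-f\rb}R(j)$, which gives the criterion. Finally $\omega^fN=Q$, by Proposition \ref{prop:Q} if $f\geq1$ and by definition if $f=0$.

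(4) The spectrum $\Phi^H\tau_{\geq l-f\rho}R(j)$ is $(l-f\,o(H))$-connective. If $1$ lifts to it and $\Phi^HR(j)\neq0$, then $l\leq f\,o(H)$. This is the upper bound.

For the lower bound, put $A=\lim R$ and $w=w(A)$, and let $\calF$ be the family of subgroups with $o(H)\geq w$. Then $E\calF_+\otimes A\simeq A$. So the unit of $A$ lifts to $C_+\otimes A$ for some finite subcomplex $C\subset E\calF$; let $c=\dim C$. By duality, the unit factors as $\bbS\to F(C_+,\bbS)\to A$. The spectrum $\Phi^HF(C_+,\bbS)$ is $(-c)$-connective, and vanishes unless $o(H)\geq w$. Thus $F(C_+,\bbS)\geq wf-c-f\rho$ for all $f\geq0$, and its map to $R$ lifts to $\tau_{\geq wf-c-f\rho}R$.

Part (2) and the first claim of (1) are cases of Proposition \ref{prop:lift}. For optimality, take $R'$ and $\iota$ from Proposition \ref{prop:universal}. The class $\iota$ has filtration $f$. The norm of its image in the abutment is the image of $1\in\pi_0^G\lim R$ under the split injection of that proposition. So this norm has filtration at least $l$ if and only if $1$ lifts to $\lim\tau_{\geq l-f\rho}R$, that is, if and only if $l\leq\lambda(f)$.
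\end{proof}

\begin{example}
If $R$ is a single ring $A$, the two bounds in (4) have the same slope. Hence in diagrams of $A$-algebras the norm multiplies filtration by $w(A)$ up to a bounded error, and no larger factor works for all such diagrams. For $A=KU_G$, the geometric fixed points are nonzero exactly at the cyclic subgroups. So $w(KU_G)$ is the least number of cycles of an element of $G$ acting on $T$.\tqed
\end{example}

\subsection{Families of subgroups}\label{ssec:families}

\begin{proof}[Proof of Theorem \ref{thm:families}]
The spectral sequence is the HLSS of the diagram $R(G/H)=F(G/H_+,A)$, indexed on the opposite of the category of orbits with isotropy in $\calF$. The unit of $R$ factors through the diagram $F(G/H_+,\bbS)$. The geometric fixed points of this diagram at $L$ are connective, and vanish unless $L\in\calF$. So it is $\geq w-\rho$, and $1$ lifts to some $u\in M_\infty^{0,w-\rho}(R)$.

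Put $\overline a=eu$, and put $N'(x)=u^fN(x)$ for $x$ in filtration $f$. The statement that $N'$ detects $P$ is Proposition \ref{prop:lift}(1) for the lift $u^f$. If $d_r(x)=y$, then Proposition \ref{prop:lift}(2) for the lift $u^{r-1}$ gives
\[
d_{w(r-1)+1}(eN(x))=u^{r-1}N(y).
\]
Multiply by the permanent cycle $u^{f+1}$. As $y$ has filtration $f+r$, this is the stated formula.
\end{proof}

\end{document}
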